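\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\RHom}{\opname{RHom}}
\newcommand{\Tor}{\opname{Tor}}
\newcommand{\Perf}{\opname{Perf}}
\newcommand{\thick}{\opname{thick}}
\newcommand{\str}{\opname{str}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\MF}{\mathsf{MF}}
\newcommand{\Fac}{\mathsf{F}}
\newcommand{\env}{\mathrm{en}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
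\newcommand{\del}{\partial}

\numberwithin{equation}{section}

\begin{document}

\title[Classifying matrix factorization categories directly]{A direct proof of the classification of dg categories of matrix factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalck showed that the differential $\Z$-graded singularity category of an isolated hypersurface singularity determines the singularity, among all commutative complete local Noetherian $\C$-algebras, up to adding an even number of squares. We give a short proof of this theorem.

The Tyurina algebra and the parity of the Krull dimension are both read off from one explicit factorization of $sf(x)-tf(y)$. This replaces the theorem of Hua \& Keller and the theory of singular Hochschild cohomology behind it, as well as the arguments involving Serre functors and double branched covers. The elementary lemma on which the computation rests also yields Kn{\"o}rrer's periodicity, and hence the converse implication.
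\end{abstract}

\maketitle

\section{Introduction}

\noindent
A matrix factorization of a power series $f \in P_n=\C\llbracket z_0, \ldots, z_n\rrbracket$ is a pair of square matrices whose product, in either order, is $f$ times the identity. Eisenbud used such pairs to describe free resolutions over $P_n/(f)$, see \cite{Eis}. They form a $2$-periodic dg category $\MF(P_n,f)$, which we always view as a differential $\Z$-graded category over $\C$. We write $[\MF(P_n,f)]$ for its homotopy category. One cannot expect to recover the number of variables from these categories, because of the following result \cite{Knoerrer}.

\begin{thm}[Kn{\"o}rrer]\label{T:Knoerrer}
If $f\in P_n$ defines an isolated singularity, then there is a $\C$-linear quasi-equivalence
\begin{align}
\MF(P_n,f) \xrightarrow{\sim} \MF(P_{n+2}, f+z_{n+1}^2+z_{n+2}^2).
\end{align}
\end{thm}

\noindent
Here and below, $f$ \emph{defines an isolated singularity} if $0\neq f\in\fm^2$, where $\fm\subset P_n$ is the maximal ideal, and $P_n/(f)$ is regular at all non-maximal primes. By the Jacobian criterion \cite[\S 30]{Matsumura}, the last condition holds if and only if the \emph{Tyurina algebra}
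\begin{align}
T_f=P_n/(f,\del_0f,\ldots,\del_nf)
\end{align}
is finite dimensional.

Hypersurfaces can be compared with other Noetherian rings $S$ through the singularity category $D^{sg}(S)=D^b(S)/\Perf(S)$ and its enhancement by the dg quotient $D^{sg}_{dg}(S)$. The link is due to Buchweitz \cite{Buchweitz} and Eisenbud \cite{Eis}, see \cite[Theorem 2.49]{BRTV} for the dg version.

\begin{thm}\label{T:BE}
For $0\neq f\in\fm\subset P_n$, the dg categories $\MF(P_n,f)$ and $D^{sg}_{dg}(P_n/(f))$ are quasi-equivalent over $\C$.
\end{thm}

\noindent
Keller and Shinder asked whether two such categories can be quasi-equivalent if the numbers of variables have different parity. For isolated singularities, Kalck ruled this out by showing that Kn{\"o}rrer's periodicity is the only ambiguity \cite[Theorem 1.4]{Kalck}. Our aim is a simpler proof of his result.

\begin{thm}[Kalck]\label{T:MAIN}
Suppose that $f\in P_d$ defines an isolated singularity $R\cong P_d/(f)$. For a commutative complete local Noetherian $\C$-algebra $S$ of Krull dimension $e$, the following are equivalent.
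\begin{itemize}
\item[(a)] The dg categories $D^{sg}_{dg}(R)$ and $D^{sg}_{dg}(S)$ are quasi-equivalent over $\C$.
\item[(b)] The difference $d-e$ is even, $S\cong P_e/(g)$ for some $g\in P_e$, and there is an isomorphism of $\C$-algebras
\begin{align}
S&\cong P_e/(f+z_{d+1}^2+\cdots+z_e^2) &&\text{if } d\leq e, \label{E:up}\\
R&\cong P_d/(g+z_{e+1}^2+\cdots+z_d^2) &&\text{if } d\geq e. \label{E:down}
\end{align}
\end{itemize}
\end{thm}

\noindent
We list the steps of the proof in \cite{Kalck}, together with what takes their place here.

\begin{itemize}
\item[(a)] To see that $S$ is an isolated hypersurface singularity, it is first shown to be Gorenstein and isolated, using theorems of Avramov \& Veliche \cite{AV} and Auslander \cite{Aus84}. We skip the Gorenstein property: periodicity in $D^{sg}(S)$ bounds Betti numbers over any local ring (Proposition \ref{P:Hyper}).

\item[(b)] The Tyurina algebra is recovered by the theorem of Hua \& Keller \cite[Theorem 5.9]{HuaKeller}, which identifies it with $\HH^0(D^{sg}_{dg}(R))$. This is the deepest step. Its proof passes to a polynomial model and combines the Hochschild cohomology of hypersurfaces \cite{GGRV}, Tate cohomology \cite{Buchweitz}, smoothness of bounded derived categories \cite{ELS}, Keller's theorem on singular Hochschild cohomology \cite{Keller18} and Morita invariance under completion. Takashima's recent extension to positive characteristic \cite{Takashima} follows the same route. We use none of these results and obtain $T_f$ from a Koszul complex (Proposition \ref{P:Diagonal} (a)).

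\item[(c)] The parity of $d-e$ is determined using Auslander's Serre duality \cite{Aus78} and Kn{\"o}rrer's analysis of indecomposable modules over double branched covers \cite{Knoerrer}, cf.~also \cite[Theorem 1.1]{Puthenpurakal} for a related result. We read it off from the length of the same Koszul complex (Proposition \ref{P:Diagonal} (b) and Lemma \ref{L:Parity}).

\item[(d)] The converse implication is quoted from Kn{\"o}rrer \cite{Knoerrer} and Orlov \cite{Orlov}. We include a proof of Theorem \ref{T:Knoerrer}, since it needs no further tools.
\end{itemize}

\noindent
Apart from textbook commutative and homological algebra, we quote three classical results, all of which are needed in \cite{Kalck} as well: Theorem \ref{T:BE}, Gulliksen's Theorem \ref{T:Gulliksen} and the Mather--Yau Theorem \ref{T:MY}.

\begin{rem}\label{R:Credit}
The closest earlier work in terms of method is Dyckerhoff's \cite{Dyckerhoff}, cf.~also \cite{PV}. He represents the identity functor by a Koszul factorization of $f(x)-f(y)$. He deduces that, as a \emph{$\Z/2$-graded} category, $\MF(P_n,f)$ is Calabi--Yau and has the Milnor algebra as its Hochschild cohomology. He also derives Kn{\"o}rrer's periodicity from a generation statement, as we do. A quasi-equivalence over $\C$ need not respect the periodicity operator $t$. We therefore treat $t$ as one more coordinate, much as the group coordinate is treated for equivariant factorizations in \cite{BFK}. The derivative of $tf$ in this direction is $f$, which turns the Milnor algebra into the Tyurina algebra. Derived Morita theory is avoided by comparing the endomorphism algebras of a single pair of objects.

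Koszul factorizations go back to \cite[Section 7]{Eis}. Lemmas \ref{L:Koszul} and \ref{L:Thick} are versions of well-known facts, cf.~\cite{KR, Dyckerhoff} and \cite[Appendix]{KMV}. The use of depth sensitivity for the sequence $f,\del_0f,\ldots,\del_nf$ also occurs in \cite{Takashima}, and a related parity obstruction in the $\Z/2$-graded setting occurs in \cite{CM}.
\end{rem}

\section{Consequences of a triangle equivalence}

\noindent
The reduction to hypersurfaces only involves the triangulated category $D^{sg}(S)$. It rests on the following consequence of \cite{Gulliksen}, see \cite[Section 7.1 and Remarks 8.1.1]{Avramov}.

\begin{thm}[Gulliksen]\label{T:Gulliksen}
Let $S=P_m/J$ with $J\subseteq\fm^2$. If the Betti numbers $\dim_\C\Tor_i^S(\C,\C)$ are bounded, then $J$ is a principal ideal.
\end{thm}

\begin{prop}\label{P:Hyper}
Let $(S,\fn,k)$ be a commutative complete local Noetherian $\C$-algebra of Krull dimension $e$. Assume that $D^{sg}(S)$ is non-zero and Hom-finite over $\C$, and that $k\cong k[2]$ in $D^{sg}(S)$. Then $S\cong P_e/(g)$, where $g$ defines an isolated singularity.
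\end{prop}

\begin{proof}
Since $D^{sg}(S)\neq0$, the ring $S$ is not regular, so $k$ is not a perfect complex. Hence the field $k$ embeds into the finite dimensional $\C$-algebra $\End_{D^{sg}(S)}(k)$, and $k=\C$. By Cohen's structure theorem, $S\cong P_m/J$ with $0\neq J\subseteq\fm^2$.

An isomorphism $k\cong k[2]$ is represented by morphisms $k\leftarrow M\to k[2]$ in $D^b(S)$ with perfect cones. They induce isomorphisms on $\Tor_i^S(-,k)$ for $i\gg0$. Thus $\Tor^S_i(k,k)\cong\Tor^S_{i-2}(k,k)$ for $i\gg0$. Theorem \ref{T:Gulliksen} gives $J=(g)$, and so $m=e$.

Let $\fp\neq\fn$ be a prime ideal. The $S$-module $\End_{D^{sg}(S)}(S/\fp)$ has finite length, so it is annihilated by some $a\notin\fp$. Apply the localization functor $D^{sg}(S)\to D^{sg}(S_\fp)$. Multiplication by $a$ on the residue field of $S_\fp$ is then both zero and invertible in $D^{sg}(S_\fp)$. So this residue field is perfect, and $S_\fp$ is regular.
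\end{proof}

\section{Consequences of a quasi-equivalence}

\noindent
We fix notation, using the Koszul sign rule throughout. Let $Q$ be a commutative $\Z$-graded $\C$-algebra concentrated in even degrees. A \emph{factorization} of $w\in Q^2$ is a graded free $Q$-module $Y$ of finite rank with a $Q$-linear endomorphism $\delta$ of degree $1$, such that $\delta^2=w$. Unadorned $\otimes$ and $\Hom$ are taken over $Q$, and $Y^\vee=\Hom(Y,Q)$. If $Y$ and $Z$ factorize $w$ and $w'$, then $Y\otimes Z$ factorizes $w+w'$ and $\Hom(Y,Z)=Z\otimes Y^\vee$ factorizes $w'-w$. So the factorizations of $w$ form a dg category $\Fac(Q,w)$. It has shifts and cones, and its homotopy category $[\Fac(Q,w)]$ is triangulated. We write $\thick(Y)$ for the thick subcategory generated by $Y$. In this language,
\begin{align}
\MF(P_n,f)=\Fac(\Lambda,tf), \qquad\text{where } \Lambda=P_n[t^{\pm1}] \text{ and } |t|=2.
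\end{align}

\begin{defn}
For homogeneous $a,b\in Q$ with $|a|+|b|=2$, let $\{a,b\}$ be the factorization of $ab$ given by
\begin{align}
Q\cdot1\oplus Q\cdot\theta, \qquad |\theta|=|a|-1, \qquad \delta(\theta)=a, \qquad \delta(1)=b\theta.
\end{align}
Let $a_1,\ldots,a_r$ be a regular sequence generating an ideal $I$. We call
\begin{align}
K=\{a_1,b_1\}\otimes\cdots\otimes\{a_r,b_r\}
\end{align}
a \emph{Koszul factorization} of $\sum a_ib_i$ \emph{with ideal} $I$. The $Q$-linear map $\pi\colon K\to Q/I$ sends $1\otimes\cdots\otimes1$ to $1$ and the other standard basis vectors to $0$. Note that $\pi\delta=0$.
\end{defn}

\noindent
On the dual basis of $\{a,b\}^\vee$, we have $\delta(\theta^*)=b1^*$ and $\delta(1^*)=-a\theta^*$. Using the bases $(1^*,\theta^*)$ and $(\theta^*,-1^*)$, respectively, we find
\begin{align}\label{E:Dual}
\{a,b\}^\vee=\{b,-a\}\cong\{a,-b\}\otimes Q\epsilon,
\end{align}
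where $Q\epsilon$ is free on one generator of \emph{odd} degree and has zero differential. So the dual of a Koszul factorization is a shift of a Koszul factorization with the same ideal, and the shift has the parity of $r$.

All our computations come from the next lemma.

\begin{lem}\label{L:Koszul}
Let $K$ be a Koszul factorization of $w$ with ideal $I$.
\begin{itemize}
\item[(a)] For every factorization $Z$ of $-w$, the map $\pi\otimes\id\colon K\otimes Z\to Z/IZ$ is a quasi-isomorphism.
\item[(b)] The object $K$ represents the functor $H^0\Hom(-,Q/I)$ on $[\Fac(Q,w)]$. In particular, up to isomorphism in this category, it only depends on $I$.
\end{itemize}
\end{lem}

\begin{proof}
First let $K=\{a,b\}$. The map in (a) is surjective with kernel $(1\otimes aZ)\oplus(\theta\otimes Z)$. The differential of the kernel is
\begin{align*}
\theta\otimes m\mapsto 1\otimes am-\theta\otimes\delta m, \qquad 1\otimes am\mapsto\theta\otimes abm+1\otimes a\delta m.
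\end{align*}
Since $a$ is a non-zero divisor, we can define $h(1\otimes am)=\theta\otimes m$ and $h(\theta\otimes m)=0$. This is a contracting homotopy. In general, write $K=\{a_1,b_1\}\otimes K'$. By the first case, $K\otimes Z\to(K'\otimes Z)/a_1(K'\otimes Z)$ is a quasi-isomorphism, and (a) follows by induction, working over $Q/(a_1)$. For (b), take $Z=Y^\vee$ with $Y\in\Fac(Q,w)$ and use Yoneda's lemma.
\end{proof}

\begin{lem}\label{L:Thick}
Let $Y$ be a factorization of $w$.
\begin{itemize}
\item[(a)] If $\del$ is a homogeneous derivation of $Q$, then $\del(w)\cdot\id_Y$ is null-homotopic.
\item[(b)] If $c_1,\ldots,c_r\in Q^0$ and all $c_i^N\cdot\id_Y$ are null-homotopic for some $N$, then
\begin{align}
Y\in\thick\big(\{c_1,0\}\otimes\cdots\otimes\{c_r,0\}\otimes Y\big).
\end{align}
\end{itemize}
\end{lem}

\begin{proof}
Writing $\delta$ as a matrix and differentiating $\delta^2=w$ gives $\del(\delta)\delta+\delta\del(\delta)=\del(w)$. This is (a). In (b), we may assume $r=1$ by induction. The object $\{c_1,0\}\otimes Y$ is the cone of $c_1\cdot\id_Y$. By the octahedral axiom, the thick subcategory it generates contains the cone of $c_1^N\cdot\id_Y$, which is $Y\oplus Y[1]$.
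\end{proof}

\noindent
Suppose that $f\in P_n$ defines an isolated singularity, so that $\fm^N\subseteq(f,\del_0f,\ldots,\del_nf)$ for some $N$. The partial derivatives of $tf$ are $f$ and the $t\del_if$. Hence Lemma \ref{L:Thick} (a) shows that
\begin{align}\label{E:Nil}
\fm^N \text{ acts null-homotopically on every object of } \MF(P_n,f).
\end{align}
In particular, $[\MF(P_n,f)]$ is Hom-finite over $\C$. Writing $f=\sum z_if_i$, we obtain a Koszul factorization with ideal $\fm\Lambda$
\begin{align}
K_f=\{z_0,tf_0\}\otimes\cdots\otimes\{z_n,tf_n\}\in\MF(P_n,f).
\end{align}

Next, we introduce two invariants of a dg $\C$-algebra $A$. Put $A^\env=A\otimes_\C A^{\mathrm{op}}$ and let $D(A^\env)$ be the derived category of right dg $A^\env$-modules. It contains $A$, with the action $c\cdot(a\otimes b)=(-1)^{|b|(|a|+|c|)}bca$.

\begin{defn}
We set
\begin{align}
\HH^0(A)=\End_{D(A^\env)}(A) \qquad\text{and}\qquad M(A)=H^*\RHom_{A^\env}(A,A^\env).
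\end{align}
Left multiplication on $A^\env$ makes $M(A)$ a graded left $H^*(A^\env)$-module. A homogeneous element $\omega\in M(A)$ is a \emph{symmetric generator} if $a\mapsto(a\otimes1)\omega$ is a bijection $H^*(A)\to M(A)$, and $(a\otimes1)\omega=(1\otimes a)\omega$ for all $a\in H^*(A)$.
\end{defn}

\noindent
A quasi-isomorphism $A\to B$ of dg algebras induces a quasi-isomorphism $A^\env\to B^\env$. So restriction is an equivalence $D(B^\env)\to D(A^\env)$, cf.~\cite[Section 6.1]{Keller94}. It takes $B$ to $A$, and it takes $B^\env$ to $A^\env$ compatibly with left multiplication. Therefore, the algebra $\HH^0(A)$ and the set of degrees of symmetric generators are invariant under quasi-isomorphisms.

\begin{lem}\label{L:Parity}
If $H^*(A)\neq0$, then the degrees of any two symmetric generators $\omega,\omega'$ of $M(A)$ have the same parity.
\end{lem}

\begin{proof}
Write $\omega'=(u\otimes1)\omega$, with $u\neq0$ homogeneous. If $u$ is odd, then $1\otimes u$ and $u\otimes1$ anticommute, so
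\begin{align*}
(u\otimes1)\omega'=(1\otimes u)\omega'=-(u\otimes1)(1\otimes u)\omega=-(u\otimes1)\omega'.
\end{align*}
Hence $(u\otimes1)\omega'=0$. This forces $u=0$, a contradiction.
\end{proof}

We can now carry out the main computation.

\begin{prop}\label{P:Diagonal}
Suppose that $f\in P_d$ defines an isolated singularity. Let $X\in\MF(P_d,f)$ be any object having $K_f$ as a direct summand, and let $A=\End_\Lambda(X)$ be its dg endomorphism algebra.
\begin{itemize}
\item[(a)] There is an isomorphism of $\C$-algebras $\HH^0(A)\cong T_f$.
\item[(b)] The module $M(A)$ has a symmetric generator of degree congruent to $d$ modulo $2$.
\end{itemize}
\end{prop}

\begin{proof}
Take variables $x=(x_0,\ldots,x_d)$ and $y=(y_0,\ldots,y_d)$ of degree $0$ and $s,t$ of degree $2$. Put
\begin{align}
Q=\C\llbracket x,y\rrbracket[s^{\pm1},t^{\pm1}] \qquad\text{and}\qquad w=sf(x)-tf(y).
\end{align}
Let $I=(x_0-y_0,\ldots,x_d-y_d,s-t)$, so that $Q/I=\Lambda$. Write $f(x)-f(y)=\sum(x_i-y_i)\nabla_i$ with $\nabla_i\in\C\llbracket x,y\rrbracket$. Differentiating shows that $\nabla_i$ becomes $\del_if$ modulo $I$. Then
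\begin{align}
\Delta=\{x_0-y_0,s\nabla_0\}\otimes\cdots\otimes\{x_d-y_d,s\nabla_d\}\otimes\{s-t,f(y)\}
\end{align}
is a Koszul factorization of $w$ with ideal $I$. It has $d+2$ factors.

Subscripts $1$ and $2$ will denote base change along the maps $\Lambda\to Q$ given by $(z,t)\mapsto(x,s)$ and $(z,t)\mapsto(y,t)$. Then $G=\Hom(X_2,X_1)$ is a factorization of $w$ with $G/IG=A$. Composition on both sides defines a morphism of dg algebras
\begin{align}
\rho\colon A^\env\to\End(G), \qquad \rho(a\otimes b)(\phi)=(-1)^{|b||\phi|}a_1\phi\, b_2.
\end{align}
The first three steps show that $G$ and $\Delta$ can be used in place of $A^\env$ and $A$.

\smallskip
\noindent\emph{Step 1: $\rho$ is a quasi-isomorphism.}
The algebra $A^\env$ is free of finite rank over $\Lambda\otimes_\C\Lambda$, and $\rho$ identifies $\End(G)$ with its base change to $Q$. List the variables $x_i,y_i$ as $c_1,\ldots,c_r$. They form a regular sequence in both $\Lambda\otimes_\C\Lambda$ and $Q$, with the same quotient $\C[s^{\pm1},t^{\pm1}]$. Let $C$ be the cone of $\rho$ and put $C_j=C/(c_1,\ldots,c_j)C$. Then $C_r$ is the cone of an isomorphism, and there are exact sequences
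\begin{align}\label{E:Cones}
0\to C_{j-1}\xrightarrow{c_j}C_{j-1}\to C_j\to0.
\end{align}
By \eqref{E:Nil}, each $c_i^N$ is a boundary in $A^\env$, hence also in $\End(G)$. So each $c_i$ acts nilpotently on $H^*(C)$ and, by \eqref{E:Cones}, on all $H^*(C_j)$. If $C_j$ is acyclic, then $c_j$ is also bijective on $H^*(C_{j-1})$, so $C_{j-1}$ is acyclic. Descending from $j=r$, we see that $C$ is acyclic.

\smallskip
\noindent\emph{Step 2: $\Delta\in\thick(G)$.}
By \eqref{E:Dual}, the summand $(K_f)_1\otimes(K_f)_2^\vee$ of $G$ is a shift of a Koszul factorization $K$ of $w$ with ideal $(x,y)$. Now
\begin{align}
\{s-t,0\}\otimes K \qquad\text{and}\qquad \{y_0,0\}\otimes\cdots\otimes\{y_d,0\}\otimes\Delta
\end{align}
are Koszul factorizations of $w$ with the same ideal $(x,y,s-t)$. By Lemma \ref{L:Koszul} (b), they are isomorphic in $[\Fac(Q,w)]$. The first is the cone of $s-t\colon K[-2]\to K$, so both lie in $\thick(G)$. By Lemma \ref{L:Thick} (a), the elements $f(y)$ and $(\del_if)(y)$ act null-homotopically on $\Delta$, and hence so do the $y_i^N$. Lemma \ref{L:Thick} (b) gives the claim.

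\smallskip
\noindent\emph{Step 3: passing to bimodules.}
Precomposition and $\rho$ make $\Hom(G,-)$ a dg functor to right dg $A^\env$-modules. It induces a triangle functor
\begin{align}
F\colon[\Fac(Q,w)]\to D(A^\env),
\end{align}
and $\rho\colon A^\env\to F(G)$ is a quasi-isomorphism of $A^\env$-bimodules by Step 1. It follows that $F$ is bijective on morphisms $G\to Y[i]$ for all $Y$ and $i$, as both morphism spaces are $H^i\Hom(G,Y)$. The objects which share this property of $G$ form a thick subcategory, which contains $\Delta$ by Step 2.

By Lemma \ref{L:Koszul} (a), composition with $\pi$ is a quasi-isomorphism of right dg $A^\env$-modules
\begin{align}
F(\Delta)\to\Hom(G,Q/I)=\Hom_\Lambda(A,\Lambda).
\end{align}
The target is isomorphic to $A$. Indeed, $A$ is a graded matrix algebra over $\Lambda$, so the supertrace gives a bijection $A\to\Hom_\Lambda(A,\Lambda)$, $c\mapsto\str(c\,\cdot\,)$. The supertrace vanishes on graded commutators, in particular on boundaries $[\delta,a]$. So this bijection is a chain map, and it is $A^\env$-linear because
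\begin{align*}
(-1)^{|b||m|}\str(camb)=(-1)^{|b|(|a|+|c|)}\str(bcam) \qquad\text{for homogeneous } a,b,c,m\in A.
\end{align*}
Thus $F(\Delta)\cong A$, and $F$ induces isomorphisms
\begin{align}\label{E:Transfer}
H^0\End(\Delta)\cong\HH^0(A) \qquad\text{and}\qquad H^*\Hom(\Delta,G)\cong M(A)
\end{align}
of $\C$-algebras and of graded left $H^*(A^\env)$-modules, respectively.

\smallskip
\noindent\emph{Step 4: proof of \textup{(a)}.}
Lemma \ref{L:Koszul} (a) and the equality in \eqref{E:Dual} give a $Q$-linear quasi-isomorphism
\begin{align}
\End(\Delta)\to\Delta^\vee/I\Delta^\vee=\{t\del_0f,0\}\otimes_\Lambda\cdots\otimes_\Lambda\{t\del_df,0\}\otimes_\Lambda\{f,0\},
\end{align}
which sends $\id_\Delta$ to $1$. Since $t$ is a unit, the target is isomorphic to $E\otimes_\C\C[t^{\pm1}]$, where $E$ is the ordinary Koszul complex of $\del_0f,\ldots,\del_df,f$ over $P_d$. Its cohomology in degree $0$ is $\bigoplus_{j}H_{2j}(E)$. These $d+2$ elements generate an $\fm$-primary ideal, which has grade $d+1$. By depth sensitivity \cite[Theorem 1.6.17]{BH}, we have $H_j(E)=0$ for $j>1$. So only $H_0(E)=T_f$ contributes. Therefore, the algebra homomorphism
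\begin{align}
P_d\to H^0\End(\Delta), \qquad p\mapsto p(x)\cdot\id_\Delta
\end{align}
is surjective with kernel $(f,\del_0f,\ldots,\del_df)$. Now (a) follows from \eqref{E:Transfer}.

\smallskip
\noindent\emph{Step 5: proof of \textup{(b)}.}
By the isomorphism in \eqref{E:Dual}, we have $\Delta^\vee\cong\Delta'\otimes Q\epsilon$, where $\Delta'$ is a Koszul factorization of $-w$ with ideal $I$ and $|\epsilon|\equiv d+2 \pmod 2$. Lemma \ref{L:Koszul} (a) gives a quasi-isomorphism
\begin{align}
\Hom(\Delta,G)\cong G\otimes\Delta'\otimes Q\epsilon\to(G/IG)\otimes Q\epsilon=A\epsilon.
\end{align}
It is left $A^\env$-linear, since $A^\env$ only acts on the first factor. The class $\omega=\id_X\epsilon$ satisfies $(a\otimes1)\omega=a\epsilon=(1\otimes a)\omega$ for all $a\in H^*(A)$. By \eqref{E:Transfer}, it is a symmetric generator of $M(A)$.
\end{proof}

\section{Proof of Theorem \ref{T:Knoerrer} and Theorem \ref{T:MAIN}}

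\begin{proof}[Proof of Theorem \ref{T:Knoerrer}]
We first show that $\thick(K_f)=[\MF(P_n,f)]$ whenever $f$ defines an isolated singularity. Given $Y$, put $Y'=\{z_0,0\}\otimes\cdots\otimes\{z_n,0\}\otimes Y$. By Lemma \ref{L:Koszul} (a), $Y'$ represents $H^0\Hom(-,Y/\fm Y)$. The complex $Y/\fm Y$ over the graded field $\Lambda/\fm\Lambda=\C[t^{\pm1}]$ is homotopy equivalent to a finite sum of shifts of $\Lambda/\fm\Lambda$. So $Y'$ is isomorphic to a finite sum of shifts of $K_f$, by Lemma \ref{L:Koszul} (b). Moreover, $Y\in\thick(Y')$ by \eqref{E:Nil} and Lemma \ref{L:Thick} (b).

After a linear change of coordinates, $z_{n+1}^2+z_{n+2}^2=uv$. Consider $L=\{u,tv\}$ over $P_{n+2}[t^{\pm1}]$ and the dg functor
\begin{align}
\Theta=L\otimes_\Lambda-\colon\MF(P_n,f)\to\MF(P_{n+2},f+uv).
\end{align}
By \eqref{E:Dual}, $\End(L)=\{u,tv\}\otimes\{tv,-u\}$ is a Koszul factorization of $0$ with ideal $(u,v)$, and $\pi(\id_L)=1$. Lemma \ref{L:Koszul} (a) gives a quasi-isomorphism
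\begin{align}
\Hom(\Theta Y,\Theta Z)=\End(L)\otimes_\Lambda\Hom_\Lambda(Y,Z)\to\Hom_\Lambda(Y,Z),
\end{align}
which is left inverse to the map induced by $\Theta$. So $\Theta$ induces quasi-isomorphisms on morphism complexes.

Idempotents split in $[\MF(P_n,f)]$. Indeed, they lift from $H^0\End(Y)$ to $Z^0\End(Y)$, which is a finite algebra over the complete local ring $P_n$, and summands of free $P_n$-modules are free. Hence the essential image of $H^0(\Theta)$ is a thick subcategory. It contains the cone $\{v,0\}\otimes\Theta(K_f)$, which is a Koszul factorization with ideal $(z_0,\ldots,z_n,u,v)$ and thus isomorphic to $K_{f+uv}$. By the first paragraph, applied to $f+uv$, the functor $H^0(\Theta)$ is essentially surjective.
\end{proof}

The last ingredient is the theorem of Mather \& Yau \cite{MY}, in its version for formal power series \cite[Proposition 2.1]{GP}.

\begin{thm}[Mather--Yau]\label{T:MY}
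If $f,g\in P_n$ define isolated singularities and $T_f\cong T_g$ as $\C$-algebras, then $P_n/(f)\cong P_n/(g)$ as $\C$-algebras.
\end{thm}

\begin{proof}[Proof of Theorem \ref{T:MAIN}]
Adding the square of a new variable does not change the Tyurina algebra, as one sees from its definition. So if (b) holds, the equation with fewer variables defines an isolated singularity, and (a) follows from Theorem \ref{T:BE} and repeated use of Theorem \ref{T:Knoerrer}.

Assume (a). By Theorem \ref{T:BE}, there are $\C$-linear triangle equivalences $D^{sg}(S)\cong D^{sg}(R)\cong[\MF(P_d,f)]$. This category is non-zero because $R$ is not regular, and it is Hom-finite by \eqref{E:Nil}. Multiplication by $t$ shows that $Y\cong Y[2]$ for every object $Y$. By Proposition \ref{P:Hyper}, we have $S\cong P_e/(g)$, where $g$ defines an isolated singularity.

Using Theorem \ref{T:BE} again, $\MF(P_d,f)$ and $\MF(P_e,g)$ are linked by a chain of quasi-equivalences. Let $\Phi$ be the induced equivalence of homotopy categories and put
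\begin{align}
X=K_f\oplus\Phi^{-1}(K_g) \qquad\text{and}\qquad Y=\Phi(K_f)\oplus K_g.
\end{align}
Then $\Phi(X)\cong Y$, so the dg algebras $A=\End(X)$ and $B=\End(Y)$ are linked by a chain of quasi-isomorphisms.\footnote{Homotopy equivalent objects $U,V$ of a dg category have quasi-isomorphic endomorphism algebras: the triangular endomorphisms $\End(U)\oplus\End(V)\oplus\Hom(U,V)[-1]$ of the cone of a homotopy equivalence form a dg algebra, whose projections to $\End(U)$ and $\End(V)$ have acyclic kernels.} Proposition \ref{P:Diagonal} applies to both $X$ and $Y$. Part (a) yields
\begin{align}
T_f\cong\HH^0(A)\cong\HH^0(B)\cong T_g.
\end{align}
In particular, $H^*(A)\neq0$. By part (b), $M(A)$ has symmetric generators of degrees congruent to $d$ and to $e$ modulo $2$. So $d-e$ is even by Lemma \ref{L:Parity}.

If $d\leq e$, then $g$ and $f+z_{d+1}^2+\cdots+z_e^2$ are elements of $P_e$ with isomorphic Tyurina algebras, and Theorem \ref{T:MY} gives \eqref{E:up}. If $d\geq e$, exchanging the roles of $f$ and $g$ gives \eqref{E:down}.
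\end{proof}

\end{document}
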